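\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\hess}{\mbox{Hess\,}}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\n{\nabla}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}

\begin{document}

\title{Compact Kaehler submanifolds of least codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the compact Kaehler manifolds $M^{2n}$ of codimension $n$ in
space forms. In Euclidean and hyperbolic space this is the least codimension
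in which they exist. A submanifold of $\R^{3n}$ is, up to a finite covering, a
product of $n$ surfaces in $\R^3$. A submanifold of $\Hy^{3n}$ is locally
isometric to the product of a surface with round two-spheres. A submanifold
of $\Sf^{3n}$ is the product of round two-spheres with either a surface in
$\Sf^3$ or the complex quadric in $\Sf^9$. Nothing is assumed about curvature,
normal bundle or analyticity. We also give a local classification in
$\Sf^{3n}$ and, away from the points of horospherical type, in $\Hy^{3n}$.
\end{abstract}

The study of isometric immersions of Kaehler manifolds $M^{2n}$, $n\geq 2$,
into real space forms goes back to Ryan \cite{Ry} and to Dajczer and Gromoll
\cite{DG}; see Chapter 15 of \cite{DT} for an account. Compactness forces the
codimension $p$ to be large. In Euclidean space one has $p\geq n$, a result of
Fwu \cite{Fw}. In hyperbolic space Dajczer and Vlachos \cite{DV} proved
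$p\geq n-1$, and Chion and Dajczer \cite{CD} improved this to $p\geq n$.
For the sphere, Florit, Hui and Zheng \cite{FHZ} showed that even locally the
only examples with $p\leq n-1$ are the products of $n$ round two-spheres.

Thus $p=n$ is the first codimension with a rich supply of compact examples, and
the natural problem is to find all of them. The known results need additional
hypotheses. By \cite{FHZ}, a Kaehler submanifold of $\R^{3n}$ with positive
Ricci or holomorphic sectional curvature is a product of surfaces. Florit and
Zheng \cite{FZ} proved a local splitting theorem for Euclidean submanifolds of
minimal pluriharmonic nullity, and a global one assuming constant nullity. In
the sphere and in hyperbolic space, the case $n=p=2$ was treated in \cite{DV}
for flat normal bundle.

In this paper we take up the problem in the three ambient spaces, with no
additional hypothesis. Manifolds are connected, maps are of class $C^\infty$,
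and $n\geq 2$.
\vspace{1ex}

We begin with the local situation. For $k\neq 0$, regard the space form
$\Q^m_k$ as the sphere or hyperboloid $\<z,z\>=1/k$ in $\R^{m+1}$ or in Lorentz
space $\Les^{m+1}$. Let $c=\pm1$ and $\sum 1/c_j=1/c$, where at most one $c_j$
is negative, and none is if $c=1$. A product of submanifolds of spaces
$\Q_{c_j}^{m_j}$ then lies in a space form of curvature $c$, and is called their
\emph{extrinsic product}.

\begin{example}\po\label{ex}
{\em The following are Kaehler submanifolds $M^{2n}$ of $\Q_c^{3n}$.
\begin{itemize}
\item[(a)] The extrinsic product of an oriented surface $\Sigma\to\Q^3_{c_1}$
with $\Q^2_{c_2},\ldots,\Q^2_{c_n}$.
\item[(b)] The extrinsic product of the complex quadric
$\mathcal Q^3=SO(5)/SO(2)\times SO(3)$, embedded as an adjoint orbit in
$\Sf^9_{c_1}\subset\mathfrak{so}(5)$, with $n-3$ surfaces $\Q^2_{c_j}$.
\item[(c)] The composition of an open part of
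$\Q^2_{c_1}\times\cdots\times\Q^2_{c_n}\subset\Q_c^{3n-1}$ with an isometric
immersion of an open subset of $\Q_c^{3n-1}$ into $\Q_c^{3n}$.
\end{itemize}}
\end{example}

If $c=-1$, let $M_0$ be the closed set of points at which some unit normal
vector has the identity as shape operator. If $c=1$, let $M_0$ be empty.

\begin{theorem}\po\label{local}
Let $f\colon M^{2n}\to\Q_c^{3n}$, $c=\pm1$, be an isometric immersion of a
Kaehler manifold. Then every point of an open dense subset of
$M^{2n}\setminus M_0$ has a neighborhood on which $f$ is of one of the types
(a), (b), (c) of Example \ref{ex}.
\end{theorem}

For $n=2$ this removes the hypothesis on the normal bundle in \cite{DV}, at the
cost of the family (c). We give no local description in the interior of $M_0$,
where every Kaehler submanifold of a horosphere $\R^{3n-1}$ occurs.
\vspace{1ex}

We now turn to compact submanifolds.

\begin{theorem}\po\label{euc}
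Let $f\colon M^{2n}\to\R^{3n}$ be an isometric immersion of a compact Kaehler
manifold. Then $f=(f_1\times\cdots\times f_n)\circ\pi$, where the
$f_j\colon\Sigma_j\to\R^3$ are compact oriented surfaces and
$\pi\colon M^{2n}\to\Sigma_1\times\cdots\times\Sigma_n$ is a finite holomorphic
Riemannian covering.
\end{theorem}

The quadric $\mathcal Q^3\subset\R^{10}$ shows that the result fails in
codimension $n+1$. For real analytic immersions it follows readily from the
local splitting in \cite{FHZ}. The difficulty in the smooth case is that the
surfaces may have large flat or minimal regions, over which there are many
local Kaehler submanifolds that are not products. Moore's theorem \cite{Mo1} on
immersions of Riemannian products does not apply, since $M^{2n}$ is not known
to be a product.

\begin{theorem}\po\label{hyp}
Let $f\colon M^{2n}\to\Hy^{3n}$ be an isometric immersion of a compact Kaehler
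manifold. Then the universal cover of $M^{2n}$ is a Kaehler product
$$
\tilde\Sigma\times\Sf^2_{c_2}\times\cdots\times\Sf^2_{c_n}
$$
of a surface and round spheres. Moreover, either $f$ is an extrinsic product as
in (a) of a compact surface in $\Hy^3_{c_1}$ with these spheres, or $f$ is of
type (c) on some open subset. The latter does not occur if the metric of
$M^{2n}$ is real analytic.
\end{theorem}

The second alternative cannot be omitted, and we do not describe globally the
immersions that fall under it.

\begin{example}\po
{\em Take in (a) a compact surface in $\Hy^3_{c_1}$ with an open totally
geodesic piece. Over this piece $f$ takes values in a totally geodesic
$\Hy^{3n-1}$. At a point $(z,z')$ there, with $z\in\Hy^2_{c_1}$, the height
function in the direction $(\<z',z'\>z,-\<z,z\>z')$ has a strict local maximum
equal to zero. Hence some totally geodesic hypersurface of $\Hy^{3n-1}$ cuts
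off a small cap of the submanifold. Bend $\Hy^{3n-1}$ in $\Hy^{3n}$ on one side
of that hypersurface, and apply the bending to the cap only. This gives smooth
isometric immersions that are not products.}
\end{example}

In the sphere there are no such deformations.

\begin{theorem}\po\label{sph}
Let $f\colon M^{2n}\to\Sf^{3n}$ be an isometric immersion of a compact Kaehler
manifold. Then $f$ is an extrinsic product as in (a), with $\Sigma$ compact, or
as in (b).
\end{theorem}

The three theorems have the following consequence.

\begin{corollary}\po
The quadric $\mathcal Q^3\subset\Sf^9$ is the only compact locally irreducible
Kaehler submanifold $M^{2n}$, $n\geq2$, of $\R^{3n}$, $\Sf^{3n}$ or $\Hy^{3n}$.
\end{corollary}

\section{The proofs}

Let $F$ denote $f$ regarded as an immersion into $\R^{3n}$, $\R^{3n+1}$ or
$\Les^{3n+1}$. We write $\a$, $N$ and $A_v$ for the second fundamental form, the
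normal bundle and the shape operators of $F$. If $c\neq0$, then
$N=N_fM\oplus\R F$ has rank $n+1$ and $A_F=-I$. Hence $M_0$ is the set of points
where $A_\ell=0$ for some light-like $\ell\in N$.

All tensors are extended complex multilinearly. We set $V=T^{1,0}M$ and
$$
H(x,\bar y)=\a(x,\bar y),\qquad S(x,y)=\a(x,y),\qquad x,y\in V.
$$
Also $H_v=\<H,v\>$, $S_v=\<S,v\>$ and $\ker H=\{z\in V:H(V,\bar z)=0\}$. Since
$R(x,y)=0$, the Gauss equation gives
\be\label{flat}
\<\a(x,X),\a(y,Y)\>=\<\a(y,X),\a(x,Y)\>
\ee
for $x,y\in V$ and $X,Y\in TM\otimes\C$. A bilinear form with this symmetry is
called \emph{flat}. The form in \eqref{flat} is the complex version of the one
used in \cite{DV}. We need Moore's lemma \cite{Mo2}: if $\beta$ is flat and
$\beta(x,\cdot)$ has maximal rank, with image $\mathcal I$, then
\be\label{moore}
\beta(V,\ker\beta(x,\cdot))\subset\mathcal I\cap\mathcal I^\perp.
\ee
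Indeed, orthogonality to $\mathcal I$ is flatness. If the inclusion in
$\mathcal I$ failed, some $\beta(x+ty,\cdot)$ would have larger rank.

A \emph{complex line} is a $J$-invariant tangent plane $E$. We denote by $\pi_E$
the projection onto $E$, and set $R_E(X,Y)=\pi_EX\wedge\pi_EY$. A nonzero linear
form $l$ on $V$ determines the complex line $E$ with $\ker l=(E^\perp)^{1,0}$.
A symmetric operator $A$ is \emph{supported on} $E$ if its image lies in $E$.
This happens exactly when its $(1,1)$ and $(2,0)$ parts are multiples of
$|l|^2=l\otimes\bar l$ and $l^2$. In that case $\det A$ is the determinant on
$E$, and $A$ contributes $\det A\,R_E$ to the Gauss equation. A tensor is
\emph{adapted} to an orthogonal decomposition $E_1\oplus\cdots\oplus E_n$ into
complex lines if it vanishes whenever two of its arguments lie in different
summands.

Frames obtained pointwise from semialgebraic conditions on $\a$ can be chosen
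smooth near each point of an open dense subset. We do this without comment when
the desired conclusion is a closed condition, or is claimed only on a dense set.

The Euclidean parts of the next two lemmas are essentially in \cite{FHZ}.
Related Lorentzian statements are in \cite{CD}.

\begin{lemma}\po\label{herm}
Let $H\colon V\times\bar V\to N\otimes\C$ be a flat Hermitian form. Assume that
$N$ is Euclidean, or that $N$ is Lorentzian and $H_F=-\<\,,\,\>$ for a time-like
$F\in N$.
\begin{itemize}
\item[(i)] If $N$ is Euclidean, then $\ker H(x,\cdot)=\overline{\ker H}$ for
generic $x$.
\item[(ii)] If $N$ is Lorentzian and $H(x,\cdot)$ is never injective, there is
a light-like $\ell$ such that $H_\ell=0$ and
$H(\cdot,\bar z)=\<\cdot,\bar z\>\ell$ for two independent vectors $z$.
\item[(iii)] If some $H(x,\cdot)$ is bijective, then $H=\sum|l_j|^2\eta_j$ for a
basis $l_j$ of $V^*$ and an orthogonal basis $\eta_j$ of $N$. If
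$H_F=-\<\,,\,\>$ for some $F\in N$, the $l_j$ can be taken orthonormal.
\end{itemize}
\end{lemma}

\proof Flatness gives
\be\label{pos}
\<H(y,\bar y),H(z,\bar z)\>=\<H(y,\bar z),\overline{H(y,\bar z)}\>.
\ee
Let $x$ be generic and $H(x,\bar z)=0$. By \eqref{moore} the space $H(V,\bar z)$
is isotropic, and it contains the real vector $H(z,\bar z)$. If $N$ is Euclidean
this vector is zero, and (i) follows from \eqref{pos}.

In (ii) choose such a unit vector $z=z(x)$ for each generic $x$. Then
$z\perp x$, and $\ell_x=H(z,\bar z)$ is light-like with $\<\ell_x,F\>=-1$. Since
$H(V,\bar z)\perp\ell_x$, formula \eqref{pos} gives
$H_{\ell_x}(y,\bar y)\geq0$, with equality only if $H(y,\bar z)\in\C\ell_x$.
Taking $y=z(x')$ we get $\<\ell_x,\ell_{x'}\>\geq0$. Both vectors lie in the same
half of the light cone, so they coincide. Call this vector $\ell$. By
\eqref{pos}, $H_\ell(x,\bar x)=0$ for generic $x$. Thus $H_\ell=0$, and so
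$H(y,\bar z)=\<y,\bar z\>\ell$. Since $z(x)\perp x$, the vectors $z(x)$ are not
all proportional.

In (iii) let $B=H(x,\cdot)$ and $T_y=H(y,\cdot)B^{-1}$. By flatness all $T_y$
and $T_yT_{y'}$ are symmetric, so the $T_y$ commute. Moreover,
$H_v(y,\bar z)=\<T_yv,B\bar z\>$. There is $w\in N$ with $H_w$ definite: take
$w=F$ if such a vector is given, and otherwise $w=H(x,\bar x)$, using
\eqref{pos}. Then $y\mapsto T_yw$ is a bijection from $V$ to $N\otimes\C$. If
$v=T_{y'}w$, this bijection carries the operator representing $H_v$ with respect
to $H_w$ to $T_{y'}$. Hence these Hermitian operators commute, and there is a
basis $e_j$, orthonormal for $\pm H_w$, with
$H(e_i,\bar e_j)=\delta_{ij}\eta_j$. The $\eta_j$ span $N$, and are orthogonal by
\eqref{pos}.\qed

\begin{lemma}\po\label{diag}
Let $\a$ satisfy \eqref{flat} and take values in a Euclidean space of dimension
$k$. Assume that $\dim\ker H\leq n-k$, or that $k=n$ and $\ker H=\C z$ with
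$S(z,\cdot)\neq0$. Then
\be\label{sum}
\a(X,Y)=\sum_{j=1}^k\<A_jX,Y\>\xi_j,
\ee
where the $\xi_j$ are orthonormal and the $A_j\neq0$ are supported on
independent complex lines $E_j$.
\end{lemma}

\proof In the second case \eqref{flat} shows that $S(z,\cdot)$ is orthogonal to
the span of $H$. So in both cases Lemma \ref{herm}(i) shows that this span has
dimension $r=n-\dim\ker H$. Part (iii), applied on $V/\ker H$, gives
$H=\sum_{j\leq r}|l_j|^2\xi_j$. By \eqref{flat} the expression
$S_{\xi_j}(x,u)l_j(y)$ is symmetric in $x,y$, so $S_{\xi_j}$ is a multiple of
$l_j^2$. In the second case there is one more normal direction $\xi_n$. Taking
$X,Y\in V$ in \eqref{flat} shows that $S_{\xi_n}=l_n^2$ has rank one, and
$l_n(z)\neq0$.\qed

We also need three splitting criteria. Let $\Gamma$ be the nullity of the
curvature tensor. Let $\mathcal P$ be the closed set of points at which $R$ and
$\n R$ are adapted to a common decomposition into complex lines.

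\begin{lemma}\po\label{prod}
An open set contained in $\mathcal P$, on which $\dim_\C\Gamma\leq1$, is locally
a Kaehler product of surfaces.
\end{lemma}

\proof We have $R=\sum K_jR_{E_j}$ with at most one $K_j$ equal to zero. Hence
$J$ and the operators $R(X,Y)$ span the same space as the $J\pi_{E_j}$. These
spaces form a smooth bundle, which is parallel since $\n R$ is adapted. The
$E_j$ are its common eigenspaces, so they are parallel.\qed

\begin{lemma}\po\label{curved}
Let a Kaehler submanifold of $\R^{2n+k}$ satisfy \eqref{sum} with smooth data and
all $A_j$ of rank two. Then the $\xi_j$ are parallel in the normal connection
and the $E_j$ are mutually orthogonal. If $\Gamma=(\oplus E_j)^\perp$ is
parallel, then so are the $E_j$.
\end{lemma}

\proof Let $\psi_{ij}=\<\n^\perp\xi_i,\xi_j\>$ with $i\neq j$. Take
$X,Y\in\ker A_j$ and $Z\in\bigcap_{s\neq i}\ker A_s$. The $\xi_j$-component of
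the Codazzi equation is $\psi_{ij}(X)\<A_iY,Z\>=\psi_{ij}(Y)\<A_iX,Z\>$. Since
$A_i$ has rank two, given $X$ we can choose $Y,Z$ with
$\<A_iX,Z\>=0\neq\<A_iY,Z\>$. Thus $\psi_{ij}$ vanishes on $\ker A_j$, and by
skew-symmetry on $\ker A_i$. So $\psi_{ij}=0$.

By the Ricci equation the $A_j$ commute, whence $A_iA_j=0$. Each $A_j$ is a
Codazzi tensor, so $E_j^\perp=\ker A_j$ is totally geodesic. If $\Gamma$ is
parallel, then $E_j=\Gamma^\perp\cap\bigcap_{i\neq j}E_i^\perp$ is totally
geodesic as well, and hence parallel.\qed

\begin{lemma}\po\label{umb}
Let $F$ be a Kaehler submanifold of a Euclidean or Lorentz space. Let $E$ be a
field of complex lines such that $\a(X,\cdot)=\<X,\cdot\>\eta$ for $X\in E$,
where $k=\<\eta,\eta\>\neq0$. Then $E\oplus\R\eta$ is constant, and $F$ is
locally a product with one factor $\Q^2_k\subset E\oplus\R\eta$.
\end{lemma}

\proof By \eqref{flat} we have $\a(E^\perp,\cdot)\perp\eta$, so $A_\eta=k\pi_E$.
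For $X,Y\in E$ we have $(\n_Z\a)(X,Y)=\<X,Y\>\n^\perp_Z\eta$. By the Codazzi
equation $\eta$ is parallel along $E$, and for $Z\perp E$
$$
\<X,Y\>\n^\perp_Z\eta=\<Z,\n_XY\>\eta-\a(Z,\n_XY).
$$
The $\eta$-component gives $(\n_XY)_{E^\perp}=\<X,Y\>Z_0$, and $Y=JX$ shows that
$Z_0=0$. Thus $E$ is totally geodesic and $\eta$ is parallel. Then $\pi_E$ is a
Codazzi tensor, so $E$ is parallel, and the statement follows.\qed

If $c\neq0$, the remaining factor in Lemma \ref{umb} lies in a sphere or a
hyperbolic space, with codimension one less than that of $f$. The key to
Theorem \ref{local} is the following fact.

\begin{lemma}\po\label{rank}
If $c\neq0$, then at any point outside $M_0$ we have $S=m^2\zeta$ for some
$m\in V^*$ and $\zeta\in N_fM\otimes\C$.
\end{lemma}

\proof First, $H(x,\cdot)$ is injective for generic $x$. If $c=1$ this is Lemma
\ref{herm}(i). If it fails for $c=-1$, take $\ell$ and $z$ as in part (ii). By
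\eqref{flat}, $S_\ell(\cdot,u)$ is a multiple of $\<\cdot,\bar z\>$ for two
independent $z$. Then $S_\ell=0$, and so $A_\ell=0$, which is excluded.

Let $\beta$ be the restriction of $\a$ to $V\times(TM\otimes\C)$. For generic $x$,
the image $\mathcal I$ of $\beta(x,\cdot)$ has dimension $n$ or $n+1$. Let
$\mathcal K$ be the kernel of $\beta(x,\cdot)$, and let
$\mathcal N=\{X:\beta(V,X)=0\}$. Since $A_F=-I$, any $X\in\mathcal N$ satisfies
$\<V,X\>=0$, that is, $X\in V$. Thus $\mathcal N=\ker S$, and we must show that
$\dim\mathcal N\geq n-1$.

If $\mathcal I$ is nondegenerate, then $\mathcal N=\mathcal K$ by \eqref{moore},
and we are done. Otherwise $\mathcal I=\nu^\perp$ for an isotropic vector $\nu$,
we have $\dim\mathcal K=n$, and $\beta(y,X)=\mu(y,X)\nu$ for $X\in\mathcal K$.
If $\<\beta(\cdot,Y),\nu\>\neq0$ for some $Y$, then by \eqref{flat} every
$\mu(\cdot,X)$ is a multiple of this linear form. Hence $\mathcal N$ has
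codimension at most one in $\mathcal K$. Finally, suppose that
$\<\beta,\nu\>=0$. Then $\nu^\perp$ is the span of $H$, which is invariant under
conjugation. So $\nu$ can be taken real, and $A_\nu=0$, which is excluded.\qed

\noindent\emph{Proof of Theorem \ref{local}:}
It suffices to find an open set of one of the three types inside any given open
subset of $M^{2n}\setminus M_0$. We may therefore shrink the domain freely.
\vspace{1ex}

\noindent Case $(I)$. Assume $S=0$. Here we follow Ferus \cite{Fe}. The Codazzi
equation gives $\n\a=0$, so $M^{2n}$ is locally Hermitian symmetric. By the Gauss
equation and \eqref{flat},
$$
R(x,\bar y)z=A_{H(x,\bar y)}z.
$$
The real span of $H$ is nondegenerate, because we are outside $M_0$. Hence
$v\mapsto JA_v$ maps it isomorphically onto the holonomy algebra $\mathfrak k$.
Under this isomorphism both $H$ and the inner product are determined by $R$.
There is no flat de Rham factor, since $H(x,\bar x)\neq0$ for $x\neq 0$.

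As $\dim\mathfrak k\leq n+1$, the irreducible factors, of complex dimensions
$n_i$, satisfy $\sum(\dim\mathfrak k_i-n_i)\leq1$. By the classification of
Hermitian symmetric spaces \cite{He}, the number $\dim\mathfrak k_i-n_i$ is zero
for surfaces, one for $\mathcal Q^3$ and its dual, and larger in all other cases.
The dual does not occur, since the inner product would be negative definite on
its four-dimensional $\mathfrak k_i$. The surfaces split off by Lemma \ref{umb}.
A factor $\mathcal Q^3$ has the same parallel second fundamental form as the
adjoint orbit, and so is congruent to it. Thus $f$ is of type (a) or (b).
\vspace{1ex}

\noindent Case $(II)$. Assume $S\neq0$. Write $S=m^2\zeta$ with
$m=\<\cdot,\bar e\>$ for a unit vector $e\in V$. Let $D=\ker m$, and let $L$ be
the complex line determined by $m$. By \eqref{flat} we have
$H_\zeta=m\otimes\bar m'$ for some $m'\in V^*$.
\vspace{1ex}

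\noindent Subcase $(1)$. Assume that the real and imaginary parts of $\zeta$ span
a plane $P$. We show that this is impossible. For an orthonormal basis $v_1,v_2$
of $P$ we have
$$
H_{v_i}=a_i\,m\otimes\bar m'+\bar a_i\,m'\otimes\bar m,\qquad a_i\in\C.
$$
Let $H_1$ be the component of $H$ in $P^\perp$. If $m'$ were a multiple of $m$,
then $H_1$ would be flat, with values in a space of dimension $n-1$. Lemma
\ref{herm} would then give a light-like $\ell\perp P$ with $H_\ell=0$, and so
$A_\ell=0$. Hence $m$ and $m'$ are independent.

The $2\times2$ minors of $H_{v_i}$ depend on $a_i$ only through the factor
$|a_i|^2$. Therefore
$$
\hat H=H_1+Bv_1,\qquad
B=(|a_1|^2+|a_2|^2)^{1/2}(m\otimes\bar m'+m'\otimes\bar m),
$$
is flat, with values in the $n$-dimensional space $P^\perp\oplus\R v_1$. We claim
that $\hat H(x,\cdot)$ is injective for generic $x$. Otherwise $\hat H_\ell=0$
for a light-like $\ell=\ell_1+tv_1$ with $\ell_1\perp P$. If $t=0$, then
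$A_\ell=0$. If $t\neq0$, then $\ell_1$ is time-like and $H_{\ell_1}=-tB$ vanishes
on $D\times\bar D$. The restriction of $H$ to $D\times\bar D$ then has no kernel
and takes values in the Euclidean space $(P\oplus\R\ell_1)^\perp$ of dimension
$n-2$. This contradicts Lemma \ref{herm}(i), and proves the claim.

By Lemma \ref{herm}(iii), $\hat H$ is diagonal in an orthonormal basis. The
kernel $\ker m\cap\ker m'$ of $B$ is spanned by $n-2$ vectors of that basis, and
Lemma \ref{umb} applies to each of them. After splitting them off we may assume
that $n=2$ and $N_fM=P$.

Let $y\in D$ be a unit vector field, and set $\kappa=H(y,\bar e)$ and
$\omega=\<\n y,\bar e\>$. The $P$-component of $H(y,\bar y)$ is zero. Since
$\<\kappa,\zeta\>=0$ and $\<\kappa,\bar\zeta\>=m'(y)\neq0$, the vectors
$\kappa,\bar\kappa$ are independent. The Codazzi equation
$(\n_uH)(y,\bar y)=(\n_{\bar y}S)(u,y)$ reads
$$
\omega(u)\bar\kappa+\overline{\omega(\bar u)}\kappa=\omega(\bar y)m(u)\zeta .
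$$
Taking $u=y$ gives $\omega(\bar y)=0$, and then $\omega=0$. Thus $L$ is parallel,
and so $\<R(y,\bar y)e,\bar e\>=0$. But by the Gauss equation this curvature is
$\<\kappa,\bar\kappa\>>0$.
\vspace{1ex}

\noindent Subcase $(2)$. Assume that $\zeta$ is a complex multiple of a real unit
vector $\xi$. Then $A=A_\xi$ is supported on $L$. We have $\a=\a_0+A\xi$, where
$\a_0$ has values in $N_0=\xi^\perp$ and reduces to its $(1,1)$ part $H_0$, which
is flat. A light-like $\ell\in N_0$ with $\<H_0,\ell\>=0$ would have $A_\ell=0$.
Hence Lemma \ref{herm} gives
\be\label{bend}
\a(X,Y)=\sum_{j=1}^n\<\pi_{E_j}X,Y\>\eta_j+\<AX,Y\>\xi,
\ee
where the $E_j$ are orthogonal complex lines and the $\eta_j$ form an orthogonal
basis of $N_0$. Thus $R=R_0+\det A\,R_L$ with $R_0=\sum\<\eta_j,\eta_j\>R_{E_j}$.
If $L$ is one of the $E_j$ on an open set, then $f$ is of type (a) there, by
Lemma \ref{umb}. So let $e_j\in E_j^{1,0}$ be unit vectors, and assume that the
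set of indices with $m(e_j)\neq0$ is constant and has at least two elements.

Let $\psi=\n^\perp\xi$, and let $\n^0$ be the connection induced on $N_0$. By the
Codazzi equation, $\n^0\a_0+\psi\otimes A$ is symmetric. Evaluating on three
vectors of $V$ shows that $\psi$ vanishes on $D$, and hence on $L^\perp$.
Comparing the values on $(u,x,\bar y)$ and $(\bar y,u,x)$ then gives
\be\label{Phi}
\n^0_XH_0=|m|^2\,\Phi(X),
\ee
where $\Phi$ is an $N_0$-valued one-form vanishing on $L^\perp$. On the other
hand,
\be\label{off}
(\n_X^0H_0)(e_i,\bar e_j)=\<\n_Xe_i,\bar e_j\>(\eta_i-\eta_j),\qquad i\neq j.
\ee

We claim that $\Phi=0$. Suppose not. Since the $\eta_j$ are independent,
\eqref{Phi} and \eqref{off} show that $m(e_j)\neq0$ for exactly two indices. By
Lemma \ref{umb} we may assume that $n=2$, the ambient space now having curvature
$c'\neq0$. Let $\xi,\nu$ be an orthonormal frame of $N_fM$. Then $A_\nu$ commutes
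with $J$, and \eqref{Phi} becomes
$$
\n A_\nu=\phi\otimes\pi_L
$$
for a one-form $\phi\neq0$ vanishing on $L^\perp$. Flatness of $H_0$ says that
the complex determinant of $A_\nu$ is the constant $-c'$. Differentiating gives
$H_\nu(y,\bar y)=0$ for $y\in D$. Hence there is a unit field $y\in D$ with
$A_\nu y=ae$, where $a=\sqrt{c'}>0$. Differentiating $H_\nu(y,\bar y)=0$ shows
that $\<\n y,\bar e\>=i\theta$ for a real one-form $\theta$.

Let $\lambda=\<\psi,\nu\>$, and identify the restrictions of
$\phi,\theta,\lambda$ to $L$ with vectors in $L$. Let $X,JX$ be an orthonormal
basis of $L$. By the Codazzi equation, $\n A_\nu+\lambda\otimes A$ and
$\n A-\lambda\otimes A_\nu$ are symmetric. Comparing their values on
$(X,JX,\cdot)$ and $(JX,X,\cdot)$, with last entry in $L$ for the first tensor
and equal to $y$ for the second, gives
$$
J\phi=-AJ\lambda,\qquad a\lambda=AJ\theta .
$$
Since $AJA=(\det A)J$ on $L$, we obtain $aJ\phi=(\det A)\theta$. Now apply to $y$
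the Ricci identity
$$
[R(X,JX),A_\nu]=d^\n(\phi\otimes\pi_L)(X,JX).
$$
As $R_0$ commutes with $A_\nu$ and $R_L(X,JX)=-J\pi_L$, the left side gives
$-ia(\det A)e$. The right side gives $i\<J\phi,\theta\>e$. Therefore
$$
(a^2+\|\theta\|^2)\det A=0 .
$$
So $\det A=0$ and $\phi=0$. This contradiction proves the claim.

By \eqref{off} the $E_j$ are parallel, so they are preserved by
$R-R_0=\det A\,R_L$. Since $L$ is none of them, $A$ has rank one. The symmetry of
$\psi\otimes A$ shows that $\psi$ vanishes on $\ker A$. Thus $d\xi=-A+\psi$ has
rank one, and locally $\xi=\xi(t)$ for a submersion $t$ and a unit speed curve
$\xi(t)$. We have $\<F,\xi\>=\<F,\xi'\>=0$. Differentiating the last equation and
using $A\neq0$, we obtain
\be\label{env}
\<F,\xi''\>\neq0,\qquad A=\frac{v^\top\otimes v^\top}{\<F,\xi''\>},
\ee
where $v^\top$ is the tangent component of $v=\xi'$. Hence the envelope
$$
\{z\in\Q_c^{3n}:\<z,\xi(t)\>=\<z,\xi'(t)\>=0\mbox{ for some }t\}
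$$
is an immersed hypersurface near the image of $f$, which it contains. Its Gauss
map $\xi$ has rank one, so it has constant curvature $c$. As a submanifold of
this hypersurface, $M^{2n}$ has second fundamental form given by $\a_0$. By Lemma
\ref{umb} it is a product of surfaces $\Q^2_{c_j}$, and so $f$ is of type
(c).\qed

\noindent\emph{Proof of Theorem \ref{euc}:}
By a \emph{splitting} $\Pi$ we mean an unordered orthogonal decomposition
$\R^{3n}=\R^3_1\oplus\cdots\oplus\R^3_n$, with projections $\Pi_j$. Let
$\hat J(p)$ be the endomorphism of $\R^{3n}$ that equals $J$ on $T_pM$ and
vanishes on the normal space. If $\hat J(p)$ commutes with all $\Pi_j$, then each
$\R^3_j$ is the sum of a complex line $E_j$ and a normal line $\R\xi_j$. If this
holds on an open set, then $f$ is locally a product of surfaces in the $\R^3_j$,
and we say that $f$ is \emph{split} there. Let $\Delta\subset\Gamma$ be the
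relative nullity of $f$, and consider the open sets
$$
\Omega=\{\dim_\C\ker H\leq1,\ \dim_\C\Gamma\leq1\},\qquad
\Omega_*=\{\ker H=0,\ \Delta=0\}.
$$
By Lemma \ref{diag}, at a point with $\dim\ker H\leq1$ where $\Delta$ contains no
complex line we have \eqref{sum} with $k=n$. There $\dim\Delta$ and
$\dim_\C\Gamma$ both equal the number of $A_j$ of rank one. In particular,
$\Omega_*\subset\Omega$.

The plan is to split $f$ near each point of $\Omega$, to show that a single
splitting occurs on $\Omega_*$, and to extend this splitting to all of $M^{2n}$.
\vspace{1ex}

\noindent Step $1$. \emph{The immersion is split near every point of $\Omega$.}

Let $\mathcal C$ be the closed set of points at which, for some splitting, the
commutators $[\Pi_j,\hat J]$ vanish together with their first two derivatives. At
such a point the same holds for the tangent projection $-\hat J^2$, whose first
two derivatives give $\a$ and $\n\a$. So these tensors are adapted, and map $E_j$
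into $\R\xi_j$. It is enough to prove that $\Omega\subset\mathcal C$. For then the
$E_j$ are parallel by Lemma \ref{prod}, and $\xi_j$ is parallel for the $n-1$ or
more factors of nonzero curvature. Hence the spaces $\R^3_j$ are locally constant.

Let $\Omega_k\subset\Omega$ be the open set where $\dim\Delta\leq k$, so that
$\Omega=\Omega_2$. Lemma \ref{curved} gives $\Omega_0\subset\mathcal C$. Assume
that $\Omega_{k-1}\subset\mathcal C$, and take $p$ in
$O=\Omega_k\setminus\overline{\Omega}_{k-1}$. Let $T$ be a unit section of
$\Delta$ near $p$, and set $\varphi_t=\exp(tT)$. On $O$ the leaves of $\Delta$ are
totally geodesic and are mapped to affine subspaces, along which $\hat J$ is
constant. By compactness there is a first time $t_0>0$ with
$q=\varphi_{t_0}(p)\notin O$. For $t<t_0$ we have near $p$
$$
F\circ\varphi_t=F+tT,\qquad \hat J\circ\varphi_t=\hat J.
$$
By continuity these identities hold at $p$ to every order for $t=t_0$. Therefore
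$p\in\mathcal C$ if $q\in\mathcal C$. They also give
\be\label{transport}
\a_q(PX,Y)=\a_p(X,Y),\qquad PX=X+t_0\n_XT.
\ee
Hence $\Delta_q\subset\Delta_p$, and equality holds by continuity. So $P$ induces
an automorphism of $T_pM/\Delta$, and each shape operator has the same image at
$p$ and at $q$. Moreover $R_q(PX,PY)=R_p(X,Y)$, so $\Gamma_q=\Gamma_p$.

It remains to show that $\dim\ker H_q\leq1$, since then
$q\in\Omega_k\setminus O\subset\overline\Omega_{k-1}\subset\mathcal C$. Let
$\vartheta(X,Y)=\a(JX,Y)-\a(X,JY)$ be the real two-form associated with $H$. From
\eqref{transport},
\be\label{theta}
\vartheta_q(PX,PY)-\vartheta_p(X,Y)
=t_0\big(\a(\n_XJT,Y)-\a(\n_YJT,X)\big).
\ee
If $k=2$, then $JT\in\Gamma=\Delta$, and the right side vanishes by the Codazzi
equation. So the rank of $H$ does not drop at $q$.

If $k=1$, we have \eqref{sum} with $A_1$ of rank one and the other $A_j$ of rank
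two. Then \eqref{sum} also holds at $q$, with the same $\xi_j$ and $E_j$. At both
points $\dim\ker H$ is the number of traceless $A_j$, and $A_1$ is not traceless.
Fix $j\geq2$, and let $X,Y$ be sections of $\bigcap_{i\neq j}E_i^\perp$. Since
$JT\in\Gamma$, we have $\a(JT,Y)=0$ and $\a(JT,\cdot)\in\R\xi_1$. So the Codazzi
equation shows that the $\xi_j$-component of the right side of \eqref{theta}
vanishes. Hence $A_j$ is not traceless at $q$ unless it is so at $p$. This
completes Step 1.
\vspace{1ex}

The splitting at a point of $\Omega$ is determined by the factors of nonzero
curvature. Hence it is unique and locally constant. Call a factor \emph{regular}
at a point if its Gauss and mean curvatures are both nonzero there.
\vspace{1ex}

\noindent Step $2$. \emph{If all factors except possibly the $j$-th are regular at
$p\in\Omega$, then the $j$-th factor extends to a compact surface
$\Sigma\subset\Omega$. Along $\Sigma$ the splitting and the points of the other
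factors are constant.}

Let $\Sigma$ be the component through $p$ of the set of points of $\Omega$ that
have the same splitting as $p$ and the same values $\Pi_iF$, $i\neq j$. It is a
surface, along which the shape operators of the other factors are constant. Hence
any limit point of $\Sigma$ lies in $\Omega$. A product neighborhood of that point
shows that it lies in $\Sigma$.
\vspace{1ex}

\noindent Step $3$. \emph{All points of $\Omega_*$ have the same splitting.}

Let $a\in\R^{3n}$ be such that $h=\<F,a\>$ is a Morse function. Let $p$ be a
critical point whose Hessian $A_a$ has at most one positive eigenvalue. Then
$\Delta=0$ at $p$, and $H_a$ is negative definite on a complex hyperplane. So
$\dim\ker H\leq1$, and $p\in\Omega$.

Suppose that there is exactly one positive eigenvalue. Then the height functions
of $n-1$ factors have nondegenerate maxima at $p$, and Step 2 gives a compact
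surface $\Sigma$ for the remaining factor. Near $p$ the set $\{h>h(p)\}$ has two
components, and both meet $\Sigma$. Each of them therefore lies in a component of
$\{h>h(p)\}$ that contains a local maximum of $h|_\Sigma$. This is a local maximum
of $h$ with the same splitting as $p$.

As $t$ decreases, components of $\{h>t\}$ are created only at local maxima, and
they merge only at critical points of the kind just considered. By induction on
the critical levels, the local maxima in any one component have the same
splitting. Since $M^{2n}$ is connected, this holds for all local maxima of $h$.

Now let $\Pi$ be the splitting at a point of $\Omega_*$, where all factors are
regular. The set of $a$ for which $\<F,a\>$ has a nondegenerate local maximum with
splitting $\Pi$ is open. It is also dense. Indeed, for a dense set of
$a_1\in\R^3_1$ the height function of the compact first factor has a nondegenerate
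maximum. At that point all factors are again regular, so we can repeat the
argument with the second factor, and so on. Given two splittings on $\Omega_*$,
both therefore occur at local maxima of one Morse height function. Hence they
coincide.
\vspace{1ex}

\noindent Step $4$. \emph{The immersion is split everywhere.}

A nondegenerate maximum of a height function lies in $\Omega_*$, so this set is
not empty. Let $\Pi$ be its splitting. Define a section $\sigma$ of
$S^2V^*\otimes\C^n$ by
$$
\sigma(x,y)=(\<\Pi_1x,y\>,\ldots,\<\Pi_nx,y\>).
$$
It vanishes on $\Omega_*$. Conversely, if $\sigma=0$ at a point, then each
$\Pi_jV$ is an isotropic subspace of $\C^3$ and has dimension at most one. Then
$V=\oplus\Pi_jV$, and $\hat J$ commutes with the $\Pi_j$. So we must prove that
$\sigma\equiv0$.

Suppose not. For $\epsilon>0$ the function
$$
g=\|F\|^2+\epsilon\log\|\sigma\|^2
$$
attains its maximum at a point $p_0$ where $\sigma\neq0$. A neighborhood of $p_0$
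misses $\Omega_*$. Hence $p_0$ is a limit of points near which $\Delta$ or
$\ker H$ has constant positive dimension.

In the first case $\|\sigma\|$ is constant along the leaves of $\Delta$, so
$\hess g(T,T)=2$ for a unit vector $T\in\Delta$. In the second case let $z$ be a
unit section of $\ker H$. The Gauss formula gives $\n_{\bar z}\sigma=0$. The
Codazzi equation gives
$$
-H(x,\n_z\bar z)=(\n_zH)(x,\bar z)=(\n_xH)(z,\bar z)=0 .
$$
So $\n_z\bar z\in\overline{\ker H}$, and therefore $\n^2_{z,\bar z}\sigma=0$. By
the Ricci identity,
$$
\hess\|\sigma\|^2(z,\bar z)\geq\|\n_z\sigma\|^2-C\|\sigma\|^2,
$$
where $C>0$ depends only on a bound for the curvature of $M^{2n}$. The
Cauchy--Schwarz inequality now gives $\hess\log\|\sigma\|^2(z,\bar z)\geq-C$.
Since $H(z,\bar z)=0$, we obtain $\hess g(z,\bar z)\geq2-\epsilon C$.

Take $\epsilon=1/C$. In both cases $\hess g$ has an eigenvalue at least one. By
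continuity this also holds at the maximum $p_0$, which is a contradiction.
\vspace{1ex}

By the de Rham theorem, the lift of $f$ to the universal cover is a product of
immersions $\tilde f_j\colon\tilde\Sigma_j\to\R^3_j$. The deck group acts on each
$\tilde\Sigma_j$ by holomorphic isometries that preserve $\tilde f_j$. Since
$\tilde f_j$ is injective on all balls of some fixed radius, the induced group
acts freely and properly discontinuously. Let $\Sigma_j$ be the quotient. The
induced map $M^{2n}\to\Sigma_1\times\cdots\times\Sigma_n$ is a holomorphic local
isometry, and hence a finite covering.\qed

The last step in the proofs of Theorems \ref{hyp} and \ref{sph} is the following
version of an argument in \cite{Mo1}.

\begin{lemma}\po\label{ext}
Let $c\neq0$. Let $M^{2n}$ be compact and covered by a Kaehler product of $n$
surfaces to which $\a$ is adapted. If $c=-1$, assume that at some point all
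factors have positive curvature. Then $f$ is an extrinsic product as in (a), with
$\Sigma$ compact and $c_2,\ldots,c_n>0$.
\end{lemma}

\proof We work on the universal cover. Since $\a$ is adapted, $F_*E_j$ depends only
on the $j$-th coordinate. Hence the spaces $W_j$ spanned by all the planes
$F_*E_j$ are mutually orthogonal. At some point, $E_j$ and the mean curvature
vector of the $j$-th factor span a space-like $W_j^0\subset W_j$ of dimension
three, for every $j$. The orthogonal complement of $\oplus W_j^0$ is a line that is
not light-like. So $W_j=W_j^0$ with at most one exception, say $j=1$.

Thus $F=F_1+\cdots+F_n$, where $F_j\in W_j$ for $j\geq2$, the vector $F_1$ is
orthogonal to these spaces, and each $F_j$ depends only on the $j$-th coordinate.
As $\sum\<F_j,F_j\>=c$, each summand is constant. Hence $F_j$ is an isometry onto a
round sphere for $j\geq2$. Deck transformations preserve $F$, so they act
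trivially on these spheres.\qed

\noindent\emph{Proof of Theorem \ref{hyp}:}
Let now $\Omega$ be the open set where the Ricci tensor is positive definite on
some complex hyperplane. There $\dim_\C\Gamma\leq1$.

At a point of $M_0$, normalize $\ell$ by $\<\ell,F\>=-1$. Then
\be\label{horo}
\a=\<\,,\,\>\ell+\a',
\ee
where $\a'$ takes values in the Euclidean space $N\cap\{F,\ell\}^\perp$ of
dimension $n-1$ and satisfies the Gauss equation by itself. By Lemma \ref{herm}(i)
its $(1,1)$ part $H'$ has nonzero kernel. For a unit $z\in\ker H'$ we have
$H(z,\bar z)=\ell$ and $\mbox{Ric}(z,\bar z)\leq0$.
\vspace{1ex}

\noindent Step $1$. \emph{The set $\Omega\cap\mathcal P$ is open. Hence it is locally
a product of surfaces, by Lemma \ref{prod}.}

Let $M_b$ be the closure of the set of points near which $f$ is of type (b). Such a
product has a factor $\Hy^2$. So the curvature of the quadric stays away from zero
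along any sequence that converges in $\Omega$. Therefore the operators $R(X,Y)$ do
not commute at points of $\Omega\cap M_b$, and these points are not in
$\mathcal P$. We show that $\Omega\setminus M_b\subset\mathcal P$. By Theorem
\ref{local}, it only remains to consider the points of
$O=\Omega\cap\mbox{int}\,M_0$.

On $O$ we have $\dim\ker H'=1$. By Lemma \ref{diag},
$\a'=\sum_{j\geq2}A_j\xi_j$ with the $A_j$ supported on independent lines $E_j$.
Since $\mbox{Ric}=\sum\det A_j\,\pi_{E_j}$, all $\det A_j$ are positive. The vector
$\ell$ spans the kernel of $v\mapsto A_v$, so it is smooth. Write
$d\ell=\sum\psi_j\xi_j$. The Codazzi equation for $A_\ell=0$ gives
$\psi_j(X)A_jY=\psi_j(Y)A_jX$, and hence $\psi_j=0$. Thus each component of $O$ is
mapped into a horosphere, with second fundamental form $\a'$ and relative nullity
$\Gamma$. By Lemma \ref{curved} the $E_j$ are orthogonal, and it suffices to show
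that $\Gamma$ is parallel.

Let $T$ be a unit section of $\Gamma$ near $p\in O$. Straight lines in a horosphere
are unbounded, so the geodesic $\gamma(t)=\exp(tT(p))$ first leaves $O$ at some
point $q=\gamma(t_0)$. Identify tangent and normal spaces along $\gamma$ by parallel
transport. Formula \eqref{transport} holds for $\a'$ at times $t<t_0$, and by
continuity at $t_0$. Hence each $A_j$ has image $E_j$ up to time $t_0$, and remains
definite there. So $q\in\Omega$ and the curvature operators at $q$ commute. Thus
$q\in\Omega\setminus(M_b\cup O)\subset\mathcal P$.

The velocity of every nearby geodesic $\exp(tT)$ lies in $\Gamma$. Differentiating
this condition in the direction $X\in T_pM$ gives
$$
(\n_{X+t\n_XT}R)(\gamma',\cdot)+R_{\gamma(t)}(\n_XT,\cdot)=0 .
$$
At $t=t_0$ the first term vanishes on $E_j$, $j\geq2$, because $\n R$ is adapted at
$q$. Hence $\n_XT\in\Gamma$, as we wanted.
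\vspace{1ex}

Let $\Omega^+\subset\Omega\cap\mathcal P$ be the open set where the curvatures $K_j$
of all the factors are positive. It does not meet $M_0$. By Theorem \ref{local}, at
most one $dK_j$ is nonzero at each of its points.
\vspace{1ex}

\noindent Step $2$. \emph{The set $\Omega^+$ is not empty.}

Near a point of $M^{2n}$ farthest from a fixed point of $\Hy^{3n}$, there is a unit
normal field of $f$ whose shape operator is greater than $I$. There all vectors
$\a(X,X)$ and $H(z,\bar z)$ with $X,z\neq0$ are space-like. This excludes points of
$M_0$. It also excludes types (b) and (c), and type (a) with $c_1>0$, since in these
cases $\a(X,X)$ is time-like for some $X$ tangent to the factor $\Hy^2$. So $f$ is of
type (a) with $c_1<0$ on some open set. The shape operator $A$ of $\Sigma$ satisfies
$c_1+\<AX,X\>^2>0$ for all unit $X$. Hence $K_1=c_1+\det A>0$.
\vspace{1ex}

\noindent Step $3$. \emph{Conclusion.}

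Choose $p\in\Omega^+$ at which some $dK_j$ is nonzero, and label that factor as the
first. If there is no such point, choose any $p\in\Omega^+$. Fix $j\geq2$, and extend
the $j$-th factor through $p$ to a maximal immersed leaf in $\Omega\cap\mathcal P$.
Along it the other curvatures are positive constants. So its closure lies in
$\Omega\cap\mathcal P$, and the leaf is complete. Also $\|dK_1\|$ is constant along
it. By the choice of $p$, we have $dK_j=0$ at each point of the leaf where $K_j>0$.
Hence the leaf is a round sphere, say of curvature $c_j$.

Consider the set of points of $\Omega\cap\mathcal P$ at which $n-1$ of the factors
extend, within $\Omega\cap\mathcal P$, to round spheres of curvatures
$c_2,\ldots,c_n$. It is open, because a local product structure is trivial along a
compact simply connected leaf. It is closed, because along these spheres $n-1$ of the
curvatures equal $c_2,\ldots,c_n$, so that their limits lie in
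$\Omega\cap\mathcal P$. Thus it is all of $M^{2n}$, and the first assertion follows
from the de Rham theorem.

The form $\a$ is adapted where $f$ is of type (a), and by Step 1 in the interior of
$M_0$. If type (c) does not occur, then $\a$ is adapted everywhere and Lemma
\ref{ext} applies. If it does occur, then $\tilde\Sigma$ has constant negative
curvature on an open set. By Step 2 this is impossible for an analytic metric.\qed

\noindent\emph{Proof of Theorem \ref{sph}:}
By Theorem \ref{local}, $M^{2n}$ is the union of the closure $M_b$ of the points of
type (b) and the closure $M_a$ of the points of types (a) and (c). We have
$M_a\subset\mathcal P$. The quadric always lies in a sphere of radius at most one, so
the curvature operators do not commute at any point of $M_b$. Hence one of the two
sets is empty.

If $M^{2n}=M_b$, then $\a$ is parallel, and $M^{2n}$ is covered by the product in
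(b). A parallel immersion is determined by its restriction to an open set. So the
lift of $f$ is the embedding in (b), and the covering is trivial.

Let $M^{2n}=M_a$. At each point at least $n-1$ of the curvatures are at least one. By
Lemma \ref{prod} the universal cover is a product of surfaces. In view of Lemma
\ref{ext}, we must show that the open subset $O$ of this cover where $\a$ is not
adapted is empty.

On a dense subset of $O$ we are in the final situation of the proof of Theorem
\ref{local}. The field $\xi$ is smooth on all of $O$ up to sign, since it spans the
mixed terms $\a(E_i,E_j)$. By continuity, the following hold throughout $O$: formula
\eqref{bend}, the equations $\n^0\eta_j=0$, and the fact that $d\xi$ has rank one and
kernel $\ker A$. Hence so does \eqref{env}.

Along a path in a leaf of $\ker A$, the vectors $\xi$, $v=\xi'$ and $\xi''$ are
constant, and so are the spaces $W_j=E_j\oplus\R\eta_j$. Moreover,
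$F=-\sum\eta_j/\<\eta_j,\eta_j\>$ takes values in a fixed product of round spheres
$\Sf^2_j\subset W_j$, with tangent planes $E_j$. Write $v=\sum v_j$ with $v_j\in W_j$.
Let $\mathcal H$ be the hypersurface of $\prod\Sf^2_j$ formed by the points $z$ such
that $\<z,v\>=0$ and at least two of the tangent components $v_j^\top$ are nonzero.
Then $F$ maps the leaf into $\mathcal H$ by a local isometry.

Let $p\in O$. Every piecewise smooth path in $\mathcal H$ starting at $F(p)$ lifts to
the leaf through $p$. Indeed, a partial lift has finite length, and so converges. By
\eqref{env}, the norm of $\a$ on $E_i\times E_j$ is
$\|v_i^\top\|\,\|v_j^\top\|/|\<F,\xi''\>|$. For some $i\neq j$ this does not tend to
zero. Thus the limit point lies in $O$, and the lift continues. It follows from
\eqref{env} that the linear function $\<\cdot,\xi''\>$ has no zero on the path
component of $F(p)$ in $\mathcal H$.

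But this component contains a pair of opposite points. Starting at $F(p)=(z_j)$, move
the $z_j$ along meridians so that all heights $\<z_j,v_j\>$ are multiplied by a common
factor that decreases from one to zero. Then move each $z_j$ halfway around its
equator, or around any great circle if $v_j=0$. This path stays in $\mathcal H$, and
its second part joins a point $z$ to $-z$. This contradiction concludes the
proof.\qed

\begin{thebibliography}{99}

\bibitem{CD} S. Chion and M. Dajczer, \emph{Kaehler submanifolds of the real
hyperbolic space}, arXiv:2210.09438.

\bibitem{DG} M. Dajczer and D. Gromoll, \emph{Real Kaehler submanifolds and
uniqueness of the Gauss map}, J. Differential Geom. 22 (1985), 13--28.

\bibitem{DT} M. Dajczer and R. Tojeiro, \emph{Submanifold Theory. Beyond an
Introduction}, Universitext, Springer, 2019.

\bibitem{DV} M. Dajczer and Th. Vlachos, \emph{Kaehler submanifolds of hyperbolic
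space}, arXiv:1811.11526.

\bibitem{Fe} D. Ferus, \emph{Symmetric submanifolds of Euclidean space}, Math. Ann.
247 (1980), 81--93.

\bibitem{FHZ} L. Florit, W. S. Hui and F. Zheng, \emph{On real K\"ahler Euclidean
submanifolds with non-negative Ricci curvature}, J. Eur. Math. Soc. 7 (2005), 1--11.

\bibitem{FZ} L. Florit and F. Zheng, \emph{A local and global splitting result for
real K\"ahler Euclidean submanifolds}, Arch. Math. 84 (2005), 88--95.

\bibitem{Fw} C. Fwu, \emph{Kaehler manifolds isometrically immersed in Euclidean
space}, J. Differential Geom. 14 (1979), 99--103.

\bibitem{He} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric
Spaces}, Academic Press, 1978.

\bibitem{Mo1} J. D. Moore, \emph{Isometric immersions of Riemannian products},
J. Differential Geom. 5 (1971), 159--168.

\bibitem{Mo2} J. D. Moore, \emph{Submanifolds of constant positive curvature I},
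Duke Math. J. 44 (1977), 449--484.

\bibitem{Ry} P. Ryan, \emph{K\"ahler manifolds as real hypersurfaces}, Duke Math. J.
40 (1973), 207--213.

\end{thebibliography}

\end{document}
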